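\documentclass[aps,nofootinbib]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\nr}[1]{(\ref{#1})}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\mD}{m_{\rm D}}
\newcommand{\as}{\alpha_{\rm s}}
\newcommand{\br}{{\bf r}}
\newcommand{\bq}{{\bf q}}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}

\begin{document}

\title{Universal bounds on finite-size effects in medium-induced radiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the difference between the exact BDMPS-Z radiation probability of a fast parton in a finite plasma and its infinite-medium (AMY) approximation. The bounds hold to all orders in opacity and at every energy and momentum fraction. They apply to collision kernels that are positive superpositions of Gaussians, a class which we show to contain the leading-order thermal kernel in every QCD channel. For massless partons in a uniform brick, the finite-size rate with the thermal kernel never exceeds $4/3$ of the AMY rate. The AMY probability always exceeds the exact one, by at most $1+\ln(4/3)$ in units of $\as/\pi$ times the splitting function. After averaging over the production point the constant becomes $1$, which is optimal. In a plasma that cools arbitrarily fast from $T_i$ to $T_f$, the integrated local AMY rate is still an overestimate, by at most $1+\ln 2+2\ln(T_i/T_f)$ units. With masses, the difference in a brick is bounded by an absolute constant.
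\end{abstract}

\maketitle

\section{Introduction}

The suppression of energetic partons in nuclear collisions at RHIC and at the LHC is one of the main sources of information on the quark-gluon plasma. Much of this suppression is attributed to medium-induced bremsstrahlung. The radiation takes time to form, and the plasma is small and short-lived. A basic question is therefore how much the finite extent of the medium changes the amount of radiation.

The framework for answering it is the formula of Baier, Dokshitzer, Mueller, Peign\'e, Schiff and Zakharov (BDMPS-Z) \cite{BDMPS,Zakharov}. In an infinite medium it reduces to the rate of Arnold, Moore and Yaffe (AMY) \cite{AMY,aurzak,Arnold}, which is the usual input of kinetic descriptions \cite{JeonMoore}. Caron-Huot and Gale \cite{CHG} recast the finite-size formula as a time-dependent rate and evaluated it numerically in a uniform ``brick.'' In their examples the rate starts out as the first order in opacity \cite{GLV}, overshoots the AMY value slightly, and then settles on it. They concluded that AMY generally overestimates the radiation.

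Numerical solutions have since been extended to transverse momentum spectra and expanding media \cite{Andres}, and to angular distributions at finite momentum fraction and finite $N_c$ \cite{Leitao}. Matched expansions cover the different kinematic regimes \cite{IOE}, and approximate scaling laws relate expanding media to static ones \cite{Andres,scaling}. The work closest to ours is that of Rodr\'iguez Calvo \cite{RC}. He wrote the soft-gluon spectrum for a Yukawa interaction as an average over a Poisson gas of Gaussian centers, solved each configuration by the oscillator method of Arnold \cite{Arnold}, and sampled the average by Monte Carlo. In QED, the radiation from a thick target has long been separated into volume and edge terms \cite{edge}.

These methods evaluate the finite-size correction case by case, or within a given expansion. To our knowledge none of them controls its sign or its size in general. We do so in this paper, with numerical constants that do not depend on the energy, the coupling, the length or the shape of the kernel. The representation we start from is that of Ref.~\cite{RC}, which we extend to the thermal kernel at finite momentum fraction. The new results are the inequalities of section \ref{sec:main}. Their proofs rest on estimates which hold for every single configuration of the gas.

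Section \ref{sec:formalism} sets up the formalism and states the results. We prove them for the brick in section \ref{sec:brick}, for a cooling plasma in section \ref{sec:cool}, and with masses in section \ref{sec:mass}. We then discuss their consequences and limitations. One geometric estimate is left to the Appendix.

\section{Formalism}
\label{sec:formalism}

\subsection{Starting point}

A parton $a$ of energy $p$, produced at $t=0$, splits into partons $b$ and $c$ of energies $k=xp$ and $(1{-}x)p$. Let $\mu=x(1{-}x)p$, and let $P^a_{bc}(x)$ be the DGLAP splitting function. The medium-induced probability is \cite{Zakharov,CHG}
\be
\frac{dP}{dk}=\NN I,\qquad \NN=\frac{\as P^a_{bc}(x)}{\pi p},\qquad
I=\frac{\pi}{\mu^2}\,\Re\!\int_0^\infty\! dt_1\int_{t_1}^\infty\! dt_2\,
\nabla_{\br}{\cdot}\nabla_{\br'}\big[G(t_2,\br;t_1,\br')-\mbox{(vac)}\big]_{\br=\br'=0}.
\label{start}
\ee
Here $G$ is the propagator of the two-dimensional Hamiltonian
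\be
H=-\frac{\nabla^2}{2\mu}+\epsilon-i\CC_3(\br,t),\qquad
\epsilon=\frac{m_b^2}{2k}+\frac{m_c^2}{2(p{-}k)}-\frac{m_a^2}{2p}.
\ee
We take the masses to be constant and keep them in the vacuum subtraction, so that transition radiation is left out. The collision term is
\be
\CC_3(\br)=\sum_{j=1}^3c_j\int\frac{d^2\bq}{(2\pi)^2}\,C(\bq)\left(1-e^{i\xi_j\bq\cdot\br}\right),
\label{C3}
\ee
where $C(\bq)$ is the elastic collision kernel, $(\xi_j)=(1,x,1{-}x)$, and
$(c_j)=\frac12(C_b{+}C_c{-}C_a,\ C_a{+}C_c{-}C_b,\ C_a{+}C_b{-}C_c)$.

If the medium ends at time $L$, then $I=\int_0^L\gamma(t)\,dt$, where $\NN\gamma(t)$ is the finite-size rate of Ref.~\cite{CHG}. The AMY rate is $\NN\gamma_\infty$, where $\gamma_\infty$ is given by \nr{start} in an infinite uniform medium with the $t_1$ integration removed \cite{aurzak,Arnold,CHG}. For a brick of length $L$ we study the finite-size deficit
\be
\Delta(L)=\gamma_\infty L-I(L).
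\ee

\subsection{The collision kernel}

Put $\rho=\mu\br^2/2$, which has the dimension of time. We assume throughout that
\be
\CC_3=v(\rho)=\int_0^\infty\nu(d\lambda)\left(1-e^{-\lambda\rho}\right),\qquad
\nu\geq0,\qquad 0<\int\nu(d\lambda)\ln(1+\lambda)<\infty .
\label{class}
\ee
One of the constants below improves under the further condition that $\nu$ has a density and
\be
\lambda^2\,\frac{d\nu}{d\lambda}\ \mbox{ is nondecreasing}.
\label{coulomb}
\ee

Both conditions hold for the leading-order thermal kernel \cite{AGZ},
\be
C(\bq)=\frac{4\pi\as T\mD^2}{\bq^2(\bq^2+\mD^2)}=4\pi\as T\int_0^\infty d\beta\,\big(1-e^{-\beta\mD^2}\big)e^{-\beta\bq^2}.
\ee
Performing the Gaussian integrals in \nr{C3} gives, with $w=\mD^2/(2\mu\lambda)$,
\be
\frac{d\nu}{d\lambda}=\frac{\as T}{\lambda}\sum_jc_j\big(1-e^{-\xi_j^2w}\big),\qquad
\frac{d}{d\lambda}\Big(\lambda^2\frac{d\nu}{d\lambda}\Big)=\as T\sum_jc_j\,h(\xi_j^2w),
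\label{nuHTL}
\ee
where $h(w)=1-(1{+}w)e^{-w}=w^2\int_0^1du\,u\,e^{-wu}$. Some $c_j$ are negative, so positivity has to be checked. For $0\le\xi\le1$ we have $\xi^4h(w)\le h(\xi^2w)\le h(w)$.

For $g\to gg$ and for photon emission no $c_j$ is negative. For $q\to gq$, $(c_j)=(\frac32,-\frac16,\frac32)$, and the last sum in \nr{nuHTL} is at least $\frac43h(w)$. For $g\to q\bar q$, $(c_j)=(-\frac16,\frac32,\frac32)$, and it is at least
\be
\Big[\tfrac32\big(x^4+(1{-}x)^4\big)-\tfrac16\Big]h(w)\ \ge\ \tfrac1{48}\,h(w). \nonumber
\ee
Thus \nr{coulomb} holds in every channel and for every $x$. Since $\lambda^2d\nu/d\lambda$ vanishes as $\lambda\to0$, positivity follows, and the integral in \nr{class} clearly converges.

The Yukawa kernel with screening mass $m$ gives $d\nu/d\lambda\propto\lambda^{-2}e^{-m^2/(2\mu\lambda)}$ in the soft-gluon limit \cite{RC}. It also satisfies both conditions there.

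\subsection{The bounds}
\label{sec:main}

\emph{Uniform brick, $\epsilon=0$.} For every kernel \nr{class} and all $t,L>0$,
\begin{subequations}
\label{main}
\begin{gather}
0\le\gamma(t)\le\tfrac43\,\gamma_\infty,\label{mainA}\\
0\le\Delta(L)\le1+\ln\tfrac43,\label{mainB}\\
\frac1L\int_0^L\Delta(L')\,dL'\le1.\label{mainC}
\end{gather}
\end{subequations}
Only \nr{mainA} requires \nr{coulomb}. Without that condition it holds with $\frac{16}9$ in place of $\frac43$. As $L\to\infty$, $\Delta(L)$ tends to
\be
D=\Re\!\int_0^\infty\frac{d\rho}{\rho}\,f(1-f),\qquad \tfrac12\ln2\le D\le1,
\label{mainD}
\ee
where $f$ is the bounded solution of the AMY equation in position space, $i\rho f''=vf$ with $f(0)=1$. The constant $1$ in \nr{mainC} and \nr{mainD} cannot be lowered.

\emph{Cooling plasma, $\epsilon=0$.} Let the temperature $T(t)$ be any nonincreasing function on $[0,L]$, going from $T_i$ to $T_f>0$. Let $T$ be the only scale in the kernel, $C_T(\bq)=T^{-1}C_1(\bq/T)$, as it is for the thermal kernel at fixed coupling. Then
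\be
0\le\int_0^L\gamma_\infty\big(T(t)\big)\,dt-I\ \le\ 1+\ln2+2\ln\frac{T_i}{T_f}.
\label{mainE}
\ee

\emph{Uniform brick, any real $\epsilon$.} Define a formation time $\tau_0$ by $\tau_0\,v(\tau_0)=1$, and let $\eta=|\epsilon|\tau_0$. Then, for all $L$,
\begin{subequations}
\label{mainF}
\begin{gather}
|\Delta(L)|<12,\label{mainF1}\\
\big|\Delta(L)-\Delta(L)|_{\epsilon=0}\big|\le33\,\eta\Big(1+\ln\frac2\eta\Big)\qquad(\eta\le2).\label{mainF2}
\end{gather}
\end{subequations}
For every $\epsilon$, $\Delta(L)$ approaches its large-$L$ limit exponentially.

\subsection{Re-organization as a Poisson gas}

We now recall the construction of Refs.~\cite{Arnold,RC} in the form we need. Draw centers $(t_j,\lambda_j)$ from a Poisson process of intensity $dt\,\nu(d\lambda)$, where $\nu$ may depend on $t$, and let $dM=\sum_j\lambda_j\delta(t-t_j)\,dt$. We write $\E$ for the average over the gas. Campbell's formula \cite{LP} states that, for any path,
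\be
\E\,e^{-\int\rho(t)\,dM}=e^{-\int v(\rho(t))\,dt}.
\label{campbell}
\ee
Hence $G$ is the average of the propagator of a kicked oscillator. Its classical trajectories obey
\be
du'=i\,u\,dM,
\label{string}
\ee
that is, $u$ is linear between centers and $u'$ jumps by $i\lambda_ju(t_j)$ at each of them. For the thermal kernel the soft centers are dense, but their total strength in a finite interval is finite. All the sums over jumps below then converge absolutely.

Let $S(t_2,t_1)$ be the solution with $S=0$ and $S'=1$ at $t_2=t_1$. Put $\tau=t_2-t_1$ and $d=S/\tau$. The oscillator propagator has $\nabla_\br{\cdot}\nabla_{\br'}G|_0=-\mu^2e^{-i\epsilon\tau}/(\pi S^2)$, so that
\be
I=\Re\!\int_0^\infty dt_1\int_0^\infty\frac{d\tau}{\tau^2}\,e^{-i\epsilon\tau}\,\E\big[1-d^{-2}\big].
\label{gas}
\ee

Equation \nr{string} describes a loaded string at imaginary spectral parameter, and we use two of its standard properties \cite{KK}. First, suppose that a nonzero solution has a node at $t_*$. Integration by parts gives, at any other point $t$,
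\be
\pm\frac{u'(t)}{u(t)}\,|u(t)|^2=\int|u'|^2+i\int|u|^2dM,
\label{quadrant}
\ee
with the integrals taken over the interval between $t_*$ and $t$, and the upper sign for $t>t_*$. Thus $\pm u'/u$ lies in the closed first quadrant of the complex plane, which we call $\Q$. Note that $|w_1+w_2|^2\ge|w_1|^2+|w_2|^2$ for $w_1,w_2\in\Q$.

Second,
\be
d=\prod_n(1+ie_n),
\label{product}
\ee
where the $e_n\ge0$ are the eigenvalues of the form $\int\chi^2dM$ relative to $\int\chi'^2$, on functions vanishing at $t_1$ and $t_2$. The same formula holds for $S'(t_2,t_1)$ if $\chi(t_2)$ is left free. By the min-max principle, the $e_n$ increase with $M$ and decrease when further nodes are imposed on $\chi$.

Let $M_\tau$ be the total strength between $t_1$ and $t_2$. The trace is $\sum e_n=\int(t-t_1)(t_2-t)\,dM/\tau\le\tau M_\tau/4$. Therefore
\be
|1-d^{-2}|\le2\min(1,\tau M_\tau/4)\le\frac{2\,(1-e^{-\tau M_\tau})}{1-e^{-4}},\qquad
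\E\,|1-d^{-2}|\le\min\big(2,\ 2.04\,\tau v(\tau)\big).
\label{short}
\ee
The last step uses \nr{campbell}, with $v$ taken at the highest temperature if the medium evolves. By \nr{class}, $v(\tau)/\tau$ is integrable at $\tau=0$. Hence \nr{gas} converges absolutely, and averages and integrals may be interchanged.

Until section \ref{sec:mass} we set $\epsilon=0$. The constancy of the Wronskian gives $\partial_{t_1}\partial_{t_2}\ln S=1/S^2$, and both integrals in \nr{gas} can be done. With $S(t)\equiv S(t,0)$ and $z(t)=S(t)/S'(t)$, one finds \cite{Arnold,RC}
\be
I=\E\ln|S'(L)|,\qquad
\gamma(t)=\E\int\nu(d\lambda)\,\ln\big|1+i\lambda z(t)\big|.
\label{logdet}
\ee
The second formula holds because a center at $t$ multiplies $S'$ by $1+i\lambda z$, where $z$ depends only on earlier centers. Since $1/z\in\Q$, we have $\gamma(t)\ge0$. By \nr{product}, $I$ increases when centers are added or made stronger.

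\section{The brick}
\label{sec:brick}

\subsection{AMY and the boundary term}

Fill the half-line $s\ge0$ with a uniform gas. Let $n(s)$ be the solution of \nr{string} with $n(0)=1$ and $n'(0)=0$, and define
\be
\zeta(s)=\frac{S(s)}{n(s)}=\int_0^s\frac{ds'}{n(s')^2}.
\label{zeta}
\ee
The solution with a node at $s$ is $u=\zeta(s)\,n-S$. It has $-u'/u=1/\zeta(s)$ at the origin, so $1/\zeta(s)\in\Q$. Reflecting the time axis shows that $z(t)$ in a brick has the same distribution as $\zeta(t)$.

We also have $1/\zeta(s)-1/s=\int_0^sd\tau\,(1-d^{-2})/\tau^2$. By \nr{short}, the limit
\be
y=\lim_{s\to\infty}\frac1{\zeta(s)}\in\Q
\ee
exists almost surely and satisfies $\E|y|<\infty$. It is nonzero, because $|n|$ grows at least linearly (see the Appendix). Comparison with \nr{gas} gives
\be
\gamma_\infty=\E\,\Re y .
\ee
The solution $\phi=n-yS$ has its node at infinity. Its logarithmic derivative $y(t)=-\phi'(t)/\phi(t)$ depends only on the centers after $t$, and is distributed like $y$. The AMY rate is thus the mean decay rate of $|\phi|$. It is a Lyapunov exponent, of the kind familiar from one-dimensional disordered systems \cite{FL}.

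Consider now a uniform slab $[t_-,t_+]$, possibly preceded by other matter. Continue the slab to $+\infty$ with independent auxiliary centers, and let $\phi$ be the corresponding decaying solution. The Wronskian
\be
S'\phi-S\phi'=S'\phi\,(1+yz) \nonumber
\ee
has the same value at both ends of the slab. At each end $y$ is independent of $z$. Taking the logarithm of the modulus and averaging, we obtain the exact relation
\be
\int_{t_-}^{t_+}\gamma(t)\,dt=\gamma_\infty\,(t_+-t_-)+\E\,\Phi\big(z(t_-)\big)-\E\,\Phi\big(z(t_+)\big),\qquad
\Phi(z)=\E_y\ln|1+yz| .
\label{glue}
\ee
Because $y$ and $1/z$ both lie in $\Q$, $\Phi$ is nonnegative. All terms are finite, since $|z(t)|\le t$. For the brick $z(0)=0$, so that
\be
\Delta(L)=\E\ln\big|1+y\,\zeta(L)\big|\ \ge0,
\label{Delta}
\ee
with $y$ and $\zeta$ computed from independent gases. This is the lower bound in \nr{mainB}.

\subsection{Average over the production point}

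Fix one configuration on the half-line, and consider along it the quantity
\be
\Lambda(t)=\frac{\ln(1+yz)}{y}=\int_0^1\frac{da}{1/z+ay},
\ee
where $y=y(t)$ and $z=z(t)$. The denominator lies in $\Q$, so $\Re\Lambda\ge0$. Moreover $\Lambda(0)=0$.

Between centers $z'=1$ and $y'=y^2$, which gives
\be
\Lambda'=1-\ln(1+yz).
\ee
Across a center, $1/z$ increases by $i\lambda$ and $y$ decreases by $i\lambda$. The denominator therefore increases by $i(1-a)\lambda$. For $w\in\Q$, increasing $\Im w$ can only decrease $\Re(1/w)$. Hence no jump increases $\Re\Lambda$, and
\be
0\le\Re\Lambda(L)\le L-\int_0^Ldt\,\ln\big|1+y(t)z(t)\big| .
\label{pathwise}
\ee
This holds for every configuration. By \nr{Delta}, its average is \nr{mainC}.

\subsection{Fixed length, and the overshoot of the rate}

To remove the average over $L$ we must know how far $\zeta(s)$ can overshoot its limit. In the Appendix we prove that, for every configuration and all $0<s_1<s_2\le\infty$,
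\be
|\zeta(s_1)|\le\tfrac43\,|\zeta(s_2)|,\qquad
|\Im\zeta(s_1)|\le\tfrac43\,|\Im\zeta(s_2)| .
\label{spiral}
\ee

Write $1/y=a-ib$, with $a,b\ge0$. Since $\Im\zeta\le0$,
\be
|1/y+\zeta|^2=|a+\zeta|^2+2b\,|\Im\zeta|+b^2 . \nonumber
\ee
Now $a+\zeta$ is the function \nr{zeta} for the same gas preceded by an empty stretch of length $a$, so it also obeys \nr{spiral}. It follows that
\be
1\le|1+y\,\zeta(L)|\le\tfrac43\,|1+y\,\zeta(\infty)| .
\label{dom}
\ee
Define $D=\E\ln|1+y\,\zeta(\infty)|$. Fatou's lemma and \nr{mainC} give
\be
D\le\liminf_{L\to\infty}\Delta(L)\le1. \nonumber
\ee
Equation \nr{dom} then yields $\Delta(L)\le D+\ln\frac43$, which completes \nr{mainB}. It also shows, by dominated convergence, that $\Delta(L)\to D$.

For the rate, let $g(\lambda)=\E\ln|1+i\lambda\zeta(\infty)|\ge0$. By Fatou's lemma and $\Delta\ge0$,
\be
\int\nu(d\lambda)\,g(\lambda)\le\liminf_{t\to\infty}\gamma(t)\le\gamma_\infty . \nonumber
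\ee
Since $|1+i\lambda\zeta|^2=1+2\lambda|\Im\zeta|+\lambda^2|\zeta|^2$, equations \nr{logdet} and \nr{spiral} imply
\be
\gamma(t)\le\int\nu(d\lambda)\,g\big(\tfrac43\lambda\big).
\ee
Under \nr{coulomb}, rescaling $\lambda$ bounds the right-hand side by $\frac43\int\nu(d\lambda)\,g(\lambda)$. This proves \nr{mainA}. Without \nr{coulomb}, Bernoulli's inequality gives $g(\frac43\lambda)\le\frac{16}9g(\lambda)$, and hence the weaker constant.

\subsection{Thick media}

The variable $\tilde y=1/\zeta(\infty)$ is an independent copy of $y$. Symmetrizing,
\be
D=\E\ln\left|1+\frac{y}{\tilde y}\right|=\frac12\,\E\ln\frac{|y+\tilde y|^2}{|y\tilde y|}\ \ge\ \frac12\ln2 .
\ee

To express $D$ without random variables, let $f(\rho)=\E\,e^{i\rho y}$. When the starting point is moved backwards, $y$ drifts with velocity $-y^2$ and jumps by $i\lambda$ at rate $\nu(d\lambda)$. Its distribution is stationary, which gives $i\rho f''=vf$. Any solution of this equation has $(|f|^2)''=2|f'|^2\ge0$, so a bounded solution is fixed by its value $f(0)=1$. Frullani's integral, with the usual convergence factor, reads
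\be
\int_0^\infty\frac{d\rho}\rho\,e^{i\rho\tilde y}\big(1-e^{i\rho y}\big)=\ln\Big(1+\frac y{\tilde y}\Big), \nonumber
\ee
and its average is \nr{mainD}. In terms of the same function, $\gamma_\infty=\Im f'(0)$.

The integral can be done for $v\propto\rho^a$ with $0<a<1$. These kernels have $d\nu/d\lambda\propto\lambda^{-1-a}$ and satisfy both \nr{class} and \nr{coulomb}. With $\kappa=1/(1+a)$ and $u\propto e^{-i\pi/4}\rho^{1/(2\kappa)}$,
\be
f=\frac{2}{\Gamma(\kappa)}\Big(\frac u2\Big)^{\kappa}K_\kappa(u)
=\frac1{\Gamma(\kappa)}\int_0^\infty dw\,w^{\kappa-1}e^{-w-u^2/(4w)} . \nonumber
\ee
Rotating the contour to real $u$ and using Frullani's integral again gives $D=\kappa\,\E\ln(1+w/\tilde w)$, where $w$ and $\tilde w$ are independent gamma variables of shape $\kappa$. Thus
\be
D=\kappa\big[\Psi(2\kappa)-\Psi(\kappa)\big],
\label{power}
\ee
with $\Psi$ the digamma function. This tends to $\ln2$ as $a\to1$, and to $1$ as $a\to0$. The second limit shows that the constant $1$ in \nr{mainD} is optimal. The left-hand side of \nr{mainC} tends to $D$, so it is optimal there too.

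\section{Cooling media}
\label{sec:cool}

Under the scaling $C_T(\bq)=T^{-1}C_1(\bq/T)$, a uniform gas at temperature $T$ is obtained from a reference gas $M_1$ by dividing all positions by $T$ and multiplying all strengths by $T^2$. We first find how the boundary term $\Phi_T(z)$ in \nr{glue} depends on $T$.

Place a node at a fixed position $s$ in the reference gas. Let $\chi$ be the solution at temperature $T$, written in the reference coordinate, with $\chi(0)=1$ and $\chi(s)=0$. Integrating by parts, without complex conjugation, the corresponding value $Y=1/\zeta$ is
\be
Y=A+B,\qquad A=T\int\chi'^2,\qquad B=iT^2\int\chi^2dM_1 .
\ee
Comparison with \nr{quadrant} gives $|A|\le\Re Y$ and $|B|\le\Im Y$. The expression $A+B$ is stationary under variations of $\chi$ with fixed ends, so that
\be
T\partial_TY=A+2B=2Y-A=Y+B .
\ee
The second form has a nonnegative real part, and the third has a nonnegative imaginary part. Hence $T\partial_TY\in\Q$, and its modulus is at most $2|Y|$. For any $z$ with $1/z\in\Q$ it follows that
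\be
0\le T\partial_T\ln|1+Yz|=\Re\frac{T\partial_TY}{Y+1/z}\le2 . \nonumber
\ee
Integrating over $T$, letting $s\to\infty$ and averaging, we get
\be
0\le\Phi_{T_1}(z)-\Phi_{T_2}(z)\le2\ln\frac{T_1}{T_2}\qquad(T_1\ge T_2).
\label{PhiT}
\ee

Now take a medium made of $N$ slabs, with temperatures $T_i=T_1\ge\dots\ge T_N=T_f$. Let $z_j$ be the value of $z$ at the end of slab $j$. Summing \nr{glue} over the slabs gives
\be
\int_0^L\gamma_\infty\,dt-I=\sum_{j=1}^{N-1}\E\big[\Phi_{T_j}(z_j)-\Phi_{T_{j+1}}(z_j)\big]+\E\,\Phi_{T_f}(z_N).
\label{memory}
\ee
Every term is nonnegative, which proves the lower bound in \nr{mainE}. By \nr{PhiT}, the sum over $j$ is at most $2\ln(T_i/T_f)$.

The last term requires a separate argument, because $z_N$ remembers the hotter past. Let $\hat\zeta$ be the analogue of $\zeta$ with $i$ replaced by $1$ in \nr{string}. It obeys the variational principle
\be
\hat\zeta(s)=\max_{\chi(s)=0}\Big[2\chi(0)-\int\chi'^2-\int\chi^2dM\Big], \nonumber
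\ee
so it increases with $s$ and decreases with $M$. Diagonalizing $\int\chi^2dM$ relative to $\int\chi'^2$ gives $\zeta=\int\Sigma(de)/(1+ie)$ and $\hat\zeta=\int\Sigma(de)/(1+e)$, with one and the same positive measure $\Sigma$ on $e\ge0$. Since $1+e^2\le(1+e)^2\le2(1+e^2)$,
\be
|\zeta|\le\sqrt2\,\hat\zeta,\qquad \hat\zeta\le\Re\zeta-\Im\zeta .
\label{euclid}
\ee

Keep each center of the actual medium with probability $T_f/T(t)$, and multiply its strength by $(T_f/T(t))^2$. This produces a weaker gas, uniform at temperature $T_f$, which we continue to $t=-\infty$. Let $\zeta_1$ be its value of $\zeta(\infty)$, looking backwards from $t=L$. Let $\zeta_2=1/y$ come from an independent gas at $T_f$. Then $\hat z_N\le\hat\zeta_1$, and \nr{euclid} gives
\be
|z_N+\zeta_2|\le\sqrt2\,(\hat\zeta_1+\hat\zeta_2)
\le\sqrt2\,\big[\Re(\zeta_1+\zeta_2)-\Im(\zeta_1+\zeta_2)\big]\le2\,|\zeta_1+\zeta_2| . \nonumber
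\ee
Dividing by $|\zeta_2|$, we find $\E\,\Phi_{T_f}(z_N)\le\ln2+D\le1+\ln2$. This proves \nr{mainE} for step profiles.

A general nonincreasing profile can be enclosed between two step profiles that converge to it. The same thinning shows that $I$ increases with the profile, and $\gamma_\infty(T)$ is continuous because $|T\partial_TY|\le2|Y|$. The result therefore holds in general.

\section{Masses}
\label{sec:mass}

For $\epsilon\ne0$ the integrals in \nr{gas} are no longer total derivatives, and we bound them in absolute value. Only pairs of times with $t_1<L<t_2$ contribute to $\Delta$. With $s=L-t_1$,
\be
\Delta(L)=\Re\!\int_0^Lds\int_s^\infty d\tau\,e^{-i\epsilon\tau}R(s,\tau),\qquad
R=\frac1{\tau^2}\,\E\big[d_L^{-2}-d_\infty^{-2}\big].
\ee
Here $d_\infty$ includes all centers of a uniform gas between $t_1$ and $t_2$, while $d_L$ includes only those before $L$. The function $R$ depends neither on $\epsilon$ nor, at fixed $s$, on $L$.

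At short times, \nr{short} and the monotonicity of $v$ give
\be
|R|\le\frac{4.08}{\tau\tau_0}\qquad(\tau\le\tau_0).
\label{R1}
\ee

For long times, divide $[t_1,L]$ into $\lfloor s/3\tau_0\rfloor$ blocks of length $3\tau_0$ and a remainder. Imposing nodes at the ends of the blocks can only lower $|d|$, by \nr{product}. In each block take a trapezoidal trial function, equal to $1$ on the middle third. It shows that the largest eigenvalue is at least $w/2$, where $w$ is $\tau_0$ times the total strength in that third. By \nr{campbell}, $\E\,e^{-w}=e^{-1}$.

The function $F(w)=1/(1+w^2/4)$ is concave in the variable $e^{-w}$, because
\be
F''+F'=-\frac{8\,(w^3-3w^2+4w+4)}{(4+w^2)^3}<0\qquad(w\ge0). \nonumber
\ee
Jensen's inequality gives $\E F(w)\le F(1)=\frac45$. The blocks are independent, so
\be
|R|\le\frac2{\tau^2}\Big(\frac45\Big)^{\lfloor s/3\tau_0\rfloor}.
\label{R2}
\ee

We use \nr{R1} for $\tau\le\tau_0$ and \nr{R2} for $\tau>\tau_0$. The result is
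\be
|\Delta(L)|\le4.08+2\Big[1+\ln3+\sum_{j\ge1}\Big(\frac45\Big)^j\ln\Big(1+\frac1j\Big)\Big]
\le4.08+2\,(1+\ln15)<12, \nonumber
\ee
which is \nr{mainF1}. Next insert $|e^{-i\epsilon\tau}-1|\le\min(2,|\epsilon|\tau)$ and integrate over $s$ first, using $\int_0^\infty ds\,(4/5)^{\lfloor s/3\tau_0\rfloor}=15\tau_0$. The two regions contribute at most $2.04\,\eta$ and $30\,\eta\,[1+\ln(2/\eta)]$, which gives \nr{mainF2}. Finally, integrating \nr{R2} over $s>L$ shows that
\be
|\Delta(L)-\Delta(\infty)|\le\frac{30\,\tau_0}{L}\Big(\frac45\Big)^{\lfloor L/3\tau_0\rfloor}.
\ee

\section{Results and discussion}

The content of \nr{mainB} is that the finite size of a brick removes a bounded number of quanta per unit of $\ln k$. For soft gluons $\NN=2\as C_a/(\pi k)$, and in the massless case
\be
0\le k\frac{dP}{dk}\bigg|_{\rm AMY}-k\frac{dP}{dk}\bigg|_{\rm exact}\le\frac{2\as C_a}{\pi}\Big(1+\ln\frac43\Big).
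\ee
For a quark with $\as=0.3$ the right-hand side is below $0.33$, whatever the temperature, length and energy. The estimate $I\approx\gamma_\infty L-0.644$ has an error of less than $0.65$ for every kernel in the class. Once the AMY rate is known, it costs nothing to evaluate.

The average in \nr{mainC} has a direct physical meaning. For production points spread uniformly over a convex body, the distribution of path lengths is a mixture of uniform distributions on intervals $[0,L]$. In a uniform plasma of any convex shape, the mean deficit therefore lies between $0$ and $1$.

The harmonic oscillator provides a check. There $I=\ln|\cosh((1+i)\gamma_\infty L)|$ \cite{BDMPS,Arnold}. The deficit tends to $\ln2$, in agreement with \nr{power} at $a\to1$. The largest value of $\gamma(t)/\gamma_\infty$ is $\coth(\pi/2)\approx1.09$, so the constant in \nr{mainA} cannot be replaced by $1$. The inequality shows that the overshoot, observed to be slight in the examples of Ref.~\cite{CHG}, cannot become large for any choice of parameters in the massless theory.

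In Ref.~\cite{CHG} the AMY evolution was started after a fixed delay of $0.7$ fm, and this was noted to resemble the formation times. For thick media we can now say what the delay should be. Starting the AMY rate at $t=D/\gamma_\infty$ reproduces the exact massless probability up to terms exponentially small in $L$. The number $D$ follows from the AMY solution by the single integral \nr{mainD}.

Equation \nr{mainE} bounds the memory effects in an evolving medium, whose analysis was left open in Ref.~\cite{CHG}. It does not assume that the temperature varies slowly over a formation time. For Bjorken expansion starting at proper time $t_0$, its last term is $\frac23\ln(1+L/t_0)$.

The hypothesis of cooling cannot be dropped. Suppose that the parton crosses vacuum for a time $t_0$ before meeting a slab of total strength $M_L$. The largest eigenvalue in the product \nr{product} for $S'$ is then at least $t_0M_L$. Thus $I\to\infty$ as $t_0\to\infty$, while $\int\gamma_\infty dt$ stays fixed, and AMY underestimates the radiation.

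The results have limits. They concern the formula \nr{start}, integrated over transverse momentum, and inherit its approximations. The upper bound on $\Delta$ is informative only when $\gamma_\infty L\gtrsim1$, and thinner media still call for the opacity expansion or a numerical solution. We do not claim that the constants in \nr{mainA}, \nr{mainB}, \nr{mainE} and \nr{mainF} are optimal. In particular, we have not determined whether $\Delta(L)\le1$ at every fixed $L$.

With masses we make no claim about the sign of $\Delta$, and the constants are too large for precise estimates at RHIC energies. They do establish uniform boundedness. They also show that the massless bounds on $\Delta$ are recovered at high energy, where $\eta$ falls like $\mu^{-1/2}$ up to logarithms.

\section{Conclusion}

We have compared the finite-size BDMPS-Z probability with its AMY approximation, to all orders in opacity and for a class of kernels that contains the thermal QCD kernel in every channel. For massless partons their difference is an average of manifestly positive boundary terms, Eqs.~\nr{Delta} and \nr{memory}. Estimates valid for each configuration of scatterers then bound it by pure numbers, together with a logarithm of the temperature ratio if the plasma cools.

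The observation that AMY overestimates the radiation thereby becomes a proven inequality, with a stated domain of validity and a bound on the excess. After averaging over the production point in a brick, the best possible bound is exactly one unit of $\as P^a_{bc}(x)/\pi$. The inequalities supply error bars for calculations based on infinite-medium rates, and tests that any numerical solution of the finite-size problem must pass. Obtaining comparably small constants in the presence of masses is the natural next step.

\appendix

\section{The overshoot of $\zeta$}

Here we prove \nr{spiral}. It suffices to treat finite $s_2$ and then take a limit.

Write $n=|n|e^{i\theta}$ with $\theta(0)=0$, and
\be
\bar nn'=U+iJ,\qquad U=\int_0^s|n'|^2,\qquad J=\int_0^s|n|^2dM. \nonumber
\ee
Both $U$ and $J$ are nonnegative and nondecreasing. Since $|n|'=U/|n|$ and $|n|''=J^2/|n|^3$, we have $|n|\ge1$, and $|n|$ eventually grows at least linearly if there is any center. In terms of the arc length $\sigma$ of the curve $\zeta$, defined by $d\sigma=ds/|n|^2$,
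\be
\frac{d\zeta}{d\sigma}=e^{-2i\theta},\qquad\frac{d\theta}{d\sigma}=J,\qquad\frac{dU}{d\sigma}=U^2+J^2 .
\label{flow}
\ee
The curve is a spiral of increasing curvature.

The classical argument of Weyl confines the rest of the spiral to a disc. The function $u(s)=n(s)\,[\zeta(s_2)-\zeta(s)]$ is the solution with a node at $s_2$. By \nr{quadrant}, $-u'/u\in\Q$ for $s<s_2$. Computing this logarithmic derivative gives
\be
e^{2i\theta(s)}\big[\zeta(s_2)-\zeta(s)\big]=\frac1{U+iJ+|n|^2(-u'/u)} .
\label{disc}
\ee
The denominator has real part at least $U$. So \nr{disc} lies in the disc whose center and radius both equal $1/(2U)$. It remains to show that $U$ is large enough whenever the spiral turns back.

\subsection{The modulus}

Write $e^{2i\theta}\zeta=\ell e^{i\psi}$, where $\ell=|\zeta|>0$ for $s>0$. From \nr{flow},
\be
\frac{d\ell}{d\sigma}=\cos\psi,\qquad\frac{d\psi}{d\sigma}=2J-\frac{\sin\psi}{\ell}. \nonumber
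\ee
Let $w=1-\cos\psi$ and $W(\psi)=\frac32w+\frac3{14}w^2$. Using $\sin^2\psi=w(2-w)$, one checks the identity
\be
W^2+W\cos\psi+W'\sin\psi-W'^2=\tfrac{45}{196}\,w^3(4+w)\ \ge0,
\ee
where $W'=dW/d\psi$. The ratio $V=W/\ell$ therefore satisfies
\be
\frac{dV}{d\sigma}=\frac{2JW'}{\ell}-\frac{W'\sin\psi+W\cos\psi}{\ell^2}
\le J^2+\frac{W'^2-W'\sin\psi-W\cos\psi}{\ell^2}\le J^2+V^2 . \nonumber
\ee
As $\sigma\to0$ we have $\ell\sim\sigma$ and $\psi=O(\sigma)$, so $V\to0$. Comparison with the last equation in \nr{flow} gives $V\le U$ for all $\sigma$.

Let $s_*$ maximize $\ell$ on $[0,s_2]$. If $s_*=s_2$ there is nothing to prove. Otherwise $\cos\psi=0$ at $s_*$, so $w=1$ and $U\ell\ge\frac{12}7$ there. At that point $e^{2i\theta}\zeta=\pm i\ell$. By \nr{disc}, with $c=1/(2U)\le\frac7{24}\ell$,
\be
|\zeta(s_2)|\ge\sqrt{\ell^2+c^2}-c\ge\Big(\frac{25}{24}-\frac7{24}\Big)\ell=\frac34\,\ell . \nonumber
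\ee
This proves the first inequality in \nr{spiral}.

\subsection{The imaginary part}

Let $X=-\Im\zeta\ge0$, so that $dX/d\sigma=\sin2\theta$. Let $s_*$ now maximize $X$ on $[0,s_2]$. We may assume that $s_*<s_2$ and $X(s_*)>0$. Then $\theta(s_*)$ is a positive multiple of $\pi/2$, and \nr{disc} gives
\be
X(s_2)\ge X(s_*)-\frac1{2U(s_*)} . \nonumber
\ee
It is therefore enough to show that $UX\ge2$ at $s_*$. Neither factor is smaller there than at the point where $\theta=\pi/2$, so we may work at that point.

For $\theta>0$ we have $J>0$, and $\theta$ can serve as the variable. Since $dU/d\theta=U^2/J+J\ge U+\frac34J$, at $\theta=\pi/2$ we have
\be
U\ge\frac34\int_0^{\pi/2}d\theta\,e^{\pi/2-\theta}J,\qquad X=\int_0^{\pi/2}d\theta\,\frac{\sin2\theta}{J}. \nonumber
\ee
The Cauchy-Schwarz inequality, followed by symmetrization under $\theta\to\pi/2-\theta$, gives
\be
UX\ge\frac34\left(\int_0^{\pi/2}d\theta\,e^{\pi/4-\theta/2}\sqrt{\sin2\theta}\right)^2
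\ge\frac34\,e^{\pi/4}\left(\int_0^{\pi/2}d\theta\,\sqrt{\sin2\theta}\right)^2 . \nonumber
\ee
By H\"older's inequality the last square is at least $(\int\sin2\theta)^3/\int\sin^22\theta=4/\pi$. Hence $UX\ge3e^{\pi/4}/\pi>2$, which proves the second inequality in \nr{spiral}.

\begin{thebibliography}{99}

\bibitem{BDMPS}
R.~Baier, Y.~L.~Dokshitzer, A.~H.~Mueller, S.~Peign\'e and D.~Schiff, Nucl.\ Phys.\ B {\bf 483}, 291 (1997);
R.~Baier, Y.~L.~Dokshitzer, A.~H.~Mueller and D.~Schiff, Nucl.\ Phys.\ B {\bf 531}, 403 (1998).

\bibitem{Zakharov}
B.~G.~Zakharov, JETP Lett.\ {\bf 63}, 952 (1996); {\bf 65}, 615 (1997).

\bibitem{AMY}
P.~Arnold, G.~D.~Moore and L.~G.~Yaffe, JHEP {\bf 0206}, 030 (2002).

\bibitem{aurzak}
P.~Aurenche and B.~G.~Zakharov, JETP Lett.\ {\bf 85}, 149 (2007).

\bibitem{Arnold}
P.~Arnold, Phys.\ Rev.\ D {\bf 79}, 065025 (2009) [arXiv:0808.2767].

\bibitem{JeonMoore}
S.~Jeon and G.~D.~Moore, Phys.\ Rev.\ C {\bf 71}, 034901 (2005).

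\bibitem{CHG}
S.~Caron-Huot and C.~Gale, Phys.\ Rev.\ C {\bf 82}, 064902 (2010) [arXiv:1006.2379].

\bibitem{GLV}
M.~Gyulassy, P.~Levai and I.~Vitev, Nucl.\ Phys.\ B {\bf 594}, 371 (2001).

\bibitem{Andres}
C.~Andr\'es, L.~Apolin\'ario and F.~Dom\'inguez, arXiv:2002.01517;
C.~Andr\'es, L.~Apolin\'ario, F.~Dom\'inguez and M.~Gonz\'alez Mart\'inez, arXiv:2307.06226.

\bibitem{Leitao}
M.~Leit\~ao, J.~G.~Milhano and A.~Soto-Ontoso, arXiv:2606.26039.

\bibitem{IOE}
Y.~Mehtar-Tani, JHEP {\bf 07}, 057 (2019) [arXiv:1903.00506];
J.~H.~Isaksen, A.~Takacs and K.~Tywoniuk, arXiv:2206.02811.

\bibitem{scaling}
S.~P.~Adhya, C.~A.~Salgado, M.~Spousta and K.~Tywoniuk, arXiv:1911.12193;
P.~Caucal, E.~Iancu and G.~Soyez, arXiv:2012.01457.

\bibitem{RC}
M.~Rodr\'iguez Calvo, ``A Poisson-gas approach to medium-induced gluon radiation,'' arXiv:2611.11606.

\bibitem{edge}
V.~N.~Baier and V.~M.~Katkov, Phys.\ Rev.\ D {\bf 57}, 3146 (1998) [hep-ph/9709214];
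M.~V.~Bondarenco, arXiv:1804.04686.

\bibitem{AGZ}
P.~Aurenche, F.~Gelis and H.~Zaraket, JHEP {\bf 0205}, 043 (2002).

\bibitem{LP}
G.~Last and M.~Penrose, {\it Lectures on the Poisson Process} (Cambridge University Press, 2017).

\bibitem{KK}
I.~S.~Kac and M.~G.~Krein, Amer.\ Math.\ Soc.\ Transl.\ (2) {\bf 103}, 19 (1974).

\bibitem{FL}
H.~L.~Frisch and S.~P.~Lloyd, Phys.\ Rev.\ {\bf 120}, 1175 (1960);
A.~Comtet, C.~Texier and Y.~Tourigny, J.\ Phys.\ A {\bf 46}, 254003 (2013).

\end{thebibliography}

\end{document}
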